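\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\OpS}{\mathrm{Op}_{\Sigma}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Cb}{C^\infty_{\mathrm{b}}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}

\title{A short proof of the Egorov theorems\\ for particles with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

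\begin{document}
\maketitle

\begin{abstract}
Gat, Lein and Teufel showed that a Hamiltonian flow on $\R^{2d}\times\Stwo$
approximates the Heisenberg evolution of a spin-$\frac12$ particle to second
order in the semiclassical parameter. We derive this theorem, together with its
long-time version for Rabi-type models, from one commutator formula and one
Gr\"onwall estimate. The only tools are the scalar Weyl calculus and the
multiplication table of the Pauli matrices. The same argument extends the
second-order bound from scalar to matrix-valued observables and improves the
long-time exponents. Three examples explain the hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}

We study a spin-$\frac12$ particle with state space
$\mathcal H=L^2(\R^d)\otimes\C^2$ and Hamiltonian
\begin{equation}\label{ham}
  \hat h=\Op(h_0+\eps\,\fh_0)\otimes\id
  +\eps\sum_{j=1}^3\Op(\fh_j)\otimes\sigma_j .
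\end{equation}
Here $0<\eps\le1$, $\Op$ is the semiclassical Weyl quantization, the $\sigma_j$
are the Pauli matrices, and $h_0$, $\fh_0$ and $\fh=(\fh_1,\fh_2,\fh_3)$ are real
functions of $z=(q,p)\in\R^{2d}$. With $U_t=\e^{-\ii t\hat h/\eps}$, an
observable $\hat A$ evolves into $U_t^*\hat A\,U_t$. For $\fh=0$, Egorov's
theorem describes this evolution on bounded time intervals, up to $\Or(\eps^2)$,
as transport of the symbol along the flow of $h_0+\eps\,\fh_0$; see
\cite{Rob87,BR02}.

For $\fh\neq0$, the matrix Egorov theorems of \cite{PST03,BG04,Ass17} combine
transport along the flow of $h_0$ with a rotation of the spin. Bolte, Glaser and
Keppeler \cite{BGK01} expressed the leading order as a flow on
$\Sigma=\R^{2d}\times\Stwo$, using the correspondence between matrices and
functions on the sphere from \cite{Str57,VGB89}. In that flow the orbit does not
feel the spin. Gat, Lein and Teufel \cite{GLT14} replaced it by a Hamiltonian
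flow $\Phi^\eps_t$ in which it does, and estimated
\begin{equation}\label{error}
  E_t(a):=U_t^*\,\OpS(a)\,U_t-\OpS(a\circ\Phi^\eps_t),
\end{equation}
where $\OpS$ quantizes functions $a(z,n)$ on $\Sigma$. Their main theorem
\cite[Theorem~3.1]{GLT14} states that, on bounded time intervals,
\begin{equation}\label{main}
  \|E_t(a)\|=\Or(\eps)\ \text{ in general},\qquad
  \|E_t(a)\|=\Or(\eps^2)\ \text{ if $a$ is independent of $n$}.
\end{equation}
For a harmonic oscillator with linear coupling they also reach times of order
$\eps^{-\gamma}$, with the respective errors $\Or(\eps^{1-4\gamma})$ and
$\Or(\eps^{3/2-3\gamma})$ \cite[Theorem~3.3]{GLT14}.

The purpose of this note is to give one short proof of both results. We leave
the spin variable unintegrated and commute $\hat h$ with the quantization kernel
itself. This shows that the quantum and classical generators differ, up to
$\Or(\eps^2)$, by a single term. That term carries a factor $\eps$ and sees only
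the quadrupole moment in $n$ of the transported symbol. The decoupled flow
rotates the sphere rigidly and so creates no quadrupole moment, which gains the
second factor $\eps$. Long times are reduced to bounded times by rescaling the
equations of motion.

Much of the apparatus of \cite{GLT14} is then unnecessary: the star product on
$\Stwo$, the projection onto low harmonics and its lemmas, the matrix-valued
Moyal expansion, the separate estimates of the first three derivatives of the
flow, and the two additional boundedness criteria. The conclusions also become
stronger. The bound $\Or(\eps^2)$ holds for every matrix-valued observable, and
the long-time errors improve to $\Or(\eps^{1-2\gamma})$ and
$\Or(\eps^{2-3\gamma})$, in any dimension.

We keep two ideas from \cite{GLT14}: the Duhamel argument, which is the
classical route to Egorov's theorem, and the comparison with the decoupled flow.
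The closest precursors of our commutator formula are Lemmas~2.4(iii) and~2.5
there, which isolate the error term for quadratic Hamiltonians and show that it
vanishes on symbols affine in $n$. A term of the same kind is dropped in the
trajectory methods of chemical physics; see \cite{KNK08} and
\cite[Appendix~A]{RR19}. We use no result of these papers in the proof.

One point about the hypotheses must be made explicit. Theorem~3.1 of
\cite{GLT14} is printed for the H\"ormander classes $h_0\in S^2$, $\fh\in S^1$,
$\fh_0\in S^0$, and it restricts only the matrix associated with $a$. Read
literally, it is false (Section~\ref{sec:examples}). Its proof, through
Proposition~4.1 there, uses that the Hamiltonian vector field has bounded
derivatives of all orders, and it also needs bounds on the derivatives of $a$
itself. We prove the theorem for all $h$ and $a$ with these properties, and
allow in addition linear growth of $\fh$.

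Section~\ref{sec:weyl} fixes the quantization and proves the commutator formula.
The Egorov theorems are stated and proved in Section~\ref{sec:egorov}, and the
flow estimate they require is proved in Section~\ref{sec:flow}.
Section~\ref{sec:examples} contains the examples and plays no part in the proofs.

\section{Weyl calculus}\label{sec:weyl}

\subsection{Scalar symbols on $\R^{2d}$}

We write
\[
  (\hat f\psi)(x)=(\Op(f)\psi)(x)=\frac1{(2\pi\eps)^d}\int_{\R^{2d}}\dd p\,\dd y\;
  \e^{\ii p\cdot(x-y)/\eps}\,f\bigl(\tfrac{x+y}2,p\bigr)\,\psi(y)
\]
and $\{f,g\}=\nabla_pf\cdot\nabla_qg-\nabla_qf\cdot\nabla_pg$. The space $\Cb$
consists of the smooth functions that are bounded together with all their
derivatives, and $|g|_M:=\max_{|\alpha|\le M}\sup|\partial_z^\alpha g|$.

We quote two textbook facts, in which $C$ and $M$ depend only on $d$. The first
is the Calder\'on--Vaillancourt theorem \cite[Theorem~4.23]{Zwo12}: for
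$g\in\Cb$,
\begin{equation}\label{CV}
  \|\hat g\|\le C\sum_{|\alpha|\le M}\eps^{|\alpha|/2}\sup|\partial^\alpha g| .
\end{equation}
The second is the beginning of the Moyal expansion. If $\nabla^2f\in\Cb$ and
$g\in\Cc$, then, with $[A,B]_+=AB+BA$,
\begin{equation}\label{moyal}
\begin{aligned}
  \bigl\|\tfrac\ii\eps[\hat f,\hat g]-\Op\{f,g\}\bigr\|
    &\le C\eps^2\,|\nabla^3f|_M\,|g|_M ,\\
  \bigl\|\tfrac12[\hat f,\hat g]_+-\Op(fg)\bigr\|
    &\le C\eps^2\,|\nabla^2f|_M\,|g|_M .
\end{aligned}
\end{equation}
Recall that the symbol of $\hat f\hat g$ is
$\e^{-\ii\eps\Pi/2}f(z)g(z')|_{z'=z}$ with
$\Pi=\nabla_p\cdot\nabla_{q'}-\nabla_q\cdot\nabla_{p'}$, and that
$\e^{-\ii\eps\Pi/2}$ is continuous on $\Cb$ uniformly in $\eps$
\cite[Theorems~4.17 and~4.18]{Zwo12}. Exchanging $f$ and $g$ changes the sign of
$\Pi$, so \eqref{moyal} is Taylor's formula in $\eps$ followed by \eqref{CV}.

\subsection{The spin kernel}

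For $n\in\Stwo$ put $\nu=\sqrt3\,n$, and let $\langle\,\cdot\,\rangle$ be the
normalized average over $\Stwo$. Then $\langle\nu_j\nu_l\rangle=\delta_{jl}$,
and odd moments vanish. Hence the \emph{quadrupole moments}
\begin{equation}\label{quad}
  Q_{jl}\,b:=\bigl\langle(\delta_{jl}-\nu_j\nu_l)\,b\bigr\rangle
\end{equation}
vanish whenever $b$ is affine in $n$.

Let $K(n)=\id+\nu\cdot\sigma$, which is twice the Stratonovich--Weyl kernel, and
let $X_j=2(e_j\wedge n)\cdot\nabla_n$. The rule
$\sigma_j\sigma_l=\delta_{jl}\id+\ii\sum_m\epsilon_{jlm}\sigma_m$ gives
\begin{equation}\label{pauli}
\begin{aligned}
  \tfrac12[\sigma_j,K]_+&=\sigma_j+\nu_j\id
     =\nu_jK+\textstyle\sum_l(\delta_{jl}-\nu_j\nu_l)\,\sigma_l ,\\
  \ii[\sigma_j,K]&=-2(e_j\wedge\nu)\cdot\sigma=-X_jK .
\end{aligned}
\end{equation}

\subsection{The commutator formula on $\R^{2d}\times\Stwo$}

The quantization of a function $a$ on $\Sigma$ used in \cite{BGK01,GLT14} is
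\[
  \OpS(a)=\bigl\langle\,\Op\bigl(a(\cdot,n)\bigr)\otimes K(n)\,\bigr\rangle .
\]
It sends $\mathfrak a_0(z)+\nu\cdot\mathfrak a(z)$ to
$\hat{\mathfrak a}_0\otimes\id+\sum_j\hat{\mathfrak a}_j\otimes\sigma_j$. Thus
every matrix-valued symbol is represented by a function affine in $n$. In
particular \eqref{ham} is the quantization of
\[
  h=k+\eps\,\nu\cdot\fh,\qquad k:=h_0+\eps\,\fh_0 .
\]

\begin{assumption}\label{ass}
The functions $h_0,\fh_0,\fh$ are real and smooth, and
$\nabla^2h_0$, $\nabla^2\fh_0$ and $\nabla\fh$ belong to $\Cb$.
\end{assumption}

Such an $\hat h$ is essentially self-adjoint on the Schwartz space. All we shall
use is that it is self-adjoint on a domain containing that space. The classical
generator is
\begin{equation}\label{L}
  Lb=\{k,b\}+\sum_j\bigl(\eps\,\nu_j\{\fh_j,b\}+\fh_jX_jb\bigr),
\end{equation}
denoted $\{h,b\}_\Sigma$ in \cite{GLT14}.

\begin{lemma}\label{lem}
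Under Assumption~\ref{ass}, every $b\in\Cc(\Sigma)$ satisfies
\begin{equation}\label{defect}
  \tfrac\ii\eps\bigl[\hat h,\OpS(b)\bigr]-\OpS(Lb)
  =\eps\sum_{j,l}\Op\{\fh_j,Q_{jl}b\}\otimes\sigma_l+R(b)
\end{equation}
with $\|R(b)\|\le C\eps^2|b|_M$. If $\nabla^3k=0$ and $\nabla^2\fh=0$, then
$R(b)=0$.
\end{lemma}

\begin{proof}
Fix $n$ and write $\hat b=\Op(b(\cdot,n))$. Splitting each product into its
symmetric and antisymmetric parts gives
\begin{align*}
  \tfrac\ii\eps[\hat h,\hat b\otimes K]
  &=\tfrac\ii\eps[\hat k,\hat b]\otimes K
  +\sum_j\ii[\hat\fh_j,\hat b]\otimes\tfrac12[\sigma_j,K]_+
  +\sum_j\tfrac12[\hat\fh_j,\hat b]_+\otimes\ii[\sigma_j,K].
\end{align*}
By \eqref{moyal} and \eqref{pauli}, up to a remainder with the stated properties
this equals
\[
  \Op\{k,b\}\otimes K
  +\eps\sum_j\Op\{\fh_j,b\}\otimes
     \Bigl(\nu_jK+\sum_l(\delta_{jl}-\nu_j\nu_l)\sigma_l\Bigr)
  -\sum_j\Op(\fh_jb)\otimes X_jK .
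\]
Now average over $n$. Since $X_j$ generates rotations,
$-\langle b\,X_jK\rangle=\langle(X_jb)K\rangle$. The terms containing $K$
therefore add up to $\OpS(Lb)$, and the others to the sum in \eqref{defect}.
\end{proof}

\section{Egorov theorems}\label{sec:egorov}

Let $J(\xi,\eta)=(\eta,-\xi)$, and let $\Psi^\mu_t$ be the flow on $\Sigma$ of
\begin{equation}\label{eom}
  \dot z=J\nabla k(z)+\mu\sum_j\nu_j\,J\nabla\fh_j(z),
  \qquad \dot n=2\,\fh(z)\wedge n .
\end{equation}
The parameter $\mu\in[0,\eps]$ switches on the force exerted by the spin; it
does not affect $k$. At $\mu=\eps$ we obtain the Hamiltonian flow
$\Phi^\eps_t:=\Psi^\eps_t$ of \cite{GLT14}, whose generator is $L$. The error
$E_t(a)$ was defined in \eqref{error}.

\begin{theorem}[Bounded times]\label{thm1}
Let $h$ satisfy Assumption~\ref{ass}, and let $a\in\Cb(\Sigma)$ and $T<\infty$.
Then, uniformly for $|t|\le T$:
\begin{enumerate}[(i)]
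\item $\|E_t(a)\|=\Or(\eps)$;
\item $\|E_t(a)\|=\Or(\eps^2)$ if $a$ is independent of $n$ or, more generally,
affine in $n$.
\end{enumerate}
\end{theorem}

The next theorem covers the Rabi and Jaynes--Cummings models, where
$h_0=\frac12(p^2+\omega^2q^2)$ with $\omega>0$.

\begin{theorem}[Long times]\label{thm2}
Let $h_0$ be a positive definite quadratic form, and let $\fh_0$ and $\fh$ be
real polynomials of degree at most one. Let $a\in\Cb(\Sigma)$, $T<\infty$ and
$0\le\gamma\le\frac12$. Then, uniformly for $|t|\le T\eps^{-\gamma}$:
\begin{enumerate}[(i)]
\item $\|E_t(a)\|=\Or(\eps^{1-2\gamma})$;
\item $\|E_t(a)\|=\Or(\eps^{2-4\gamma})$ if $a$ is affine in $n$;
\item $\|E_t(a)\|=\Or(\eps^{2-3\gamma})$ if $a$ is independent of $n$.
\end{enumerate}
\end{theorem}

We prove the two theorems together, for $|t|\le T\tau$, where
\begin{equation}\label{tau}
  \tau=1\ \text{ in Theorem~\ref{thm1}},\qquad
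  \tau=\eps^{-\gamma}\ \text{ in Theorem~\ref{thm2}}.
\end{equation}
In both cases $\tau\ge1$ and $\eps\tau^2\le1$. From the classical dynamics we
need the bound
\begin{equation}\label{flowbound}
  \bigl|\partial_z^\alpha\partial_\mu^m(a\circ\Psi^\mu_t)\bigr|
  \le C_{\alpha,m}\,\tau^{|\alpha|+2m},
\end{equation}
which improves by a factor $\tau^{-1}$ if $m\ge1$ and $a$ is independent of $n$.
This is Proposition~\ref{prop} below.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Assume first that $a$ has compact support, and put $a_t=a\circ\Phi^\eps_t$, so
that $\partial_ta_t=La_t$. The operator $\OpS(a_t)$ has a Schwartz kernel
depending smoothly on $t$, so we may differentiate $U_s^*\OpS(a_{t-s})U_s$ in
$s$. Integrating from $0$ to $t$ gives
\[
  E_t(a)=\int_0^t\dd s\;U_s^*\Bigl(\tfrac\ii\eps\bigl[\hat h,\OpS(a_{t-s})\bigr]
  -\OpS(La_{t-s})\Bigr)U_s .
\]
We insert Lemma~\ref{lem}. Its remainder is $\Or(\eps^2)$ by \eqref{flowbound}
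in Theorem~\ref{thm1}, and zero in Theorem~\ref{thm2}. Hence
\begin{equation}\label{duhamel}
  \|E_t(a)\|\le C\eps^2+C\eps\tau\,\max_{j,l}\sup_{|s|\le T\tau}\|\Op(g_{jl,s})\|,
  \qquad g_{jl,s}:=\{\fh_j,Q_{jl}a_s\}.
\end{equation}

Suppose that $a$ is affine in $n$. At $\mu=0$ the orbit in \eqref{eom} does not
depend on the spin, and the spin obeys a linear equation. So $a\circ\Psi^0_s$ is
again affine in $n$, its quadrupole moments vanish, and
\begin{equation}\label{gain}
  Q_{jl}a_s=\int_0^\eps\dd\mu\;Q_{jl}\,\partial_\mu(a\circ\Psi^\mu_s).
\end{equation}

Since $\nabla\fh\in\Cb$, the bound \eqref{flowbound}, combined with \eqref{gain}
in the last two cases, gives
\[
  |\partial^\alpha g_{jl,s}|\le C_\alpha\,\rho\,\tau^{|\alpha|},\qquad
  \rho=\begin{cases}
    \tau&\text{for general }a,\\
    \eps\tau^3&\text{for $a$ affine in }n,\\
    \eps\tau^2&\text{for $a$ independent of }n.
  \end{cases}
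\]
As $\eps^{1/2}\tau\le1$, \eqref{CV} yields $\|\Op(g_{jl,s})\|\le C\rho$. Thus
\eqref{duhamel} bounds $\|E_t(a)\|$ by a constant times $\eps\tau^2$,
$\eps^2\tau^4$ and $\eps^2\tau^3$, respectively. By \eqref{tau} these are the
asserted bounds.

The constants involve $a$ only through the suprema of finitely many derivatives.
For $a\in\Cb(\Sigma)$ they therefore hold uniformly for $a^{(r)}=\chi(z/r)\,a$,
where $r\ge1$, $\chi\in\Cc$ and $\chi(0)=1$. As $r\to\infty$, the symbols
$a^{(r)}\circ\Phi^\eps_t$ converge boundedly and pointwise, so the matrix
elements of their quantizations between Schwartz functions converge. These
operators are uniformly bounded by \eqref{CV} and \eqref{flowbound}. Hence
$E_t(a^{(r)})\to E_t(a)$ weakly, and the bounds pass to the limit.
\end{proof}

\section{Estimates on the classical flow}\label{sec:flow}

For $\tau=1$ and bounded $\fh$, the following is the familiar fact that a vector
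field with bounded derivatives has a flow with bounded derivatives. The general
case has the same proof, because the only large terms in the linearized equation
are antisymmetric.

\begin{proposition}\label{prop}
In the setting of either theorem, with $\tau$ as in \eqref{tau}, the flow
$\Psi^\mu_t$ exists for all $t$ and is smooth. The bound \eqref{flowbound} holds
on $\Sigma$ for $|t|\le T\tau$ and $0\le\mu\le\eps$, with an extra factor
$\tau^{-1}$ if $m\ge1$ and $a$ is independent of $n$. Each constant depends only
on $T$, $h_0$, $\fh_0$, $\fh$ and the suprema of finitely many derivatives of $a$.
\end{proposition}

\begin{proof}
Use the variables $u=\tau z$ and $\lambda=\tau^2\mu\in[0,1]$, and the time
$\theta=t/\tau\in[-T,T]$. For $y=(u,n,\lambda)\in\R^{2d+4}$, the system
\eqref{eom} becomes $y'=F(y)$, namely
\[
  u'=\tau^2J(\nabla k)(\tfrac u\tau)
     +\lambda\sum_j\nu_jJ(\nabla\fh_j)(\tfrac u\tau),\qquad
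  n'=2\tau\,\fh(\tfrac u\tau)\wedge n,\qquad \lambda'=0 .
\]
We work on the invariant set $\{|n|=1,\ 0\le\lambda\le1\}$. There $F$ grows at
most linearly, so solutions are global.

By Assumption~\ref{ass}, all derivatives of $F$ of order at least two are bounded
on this set, uniformly in $\tau$ and $\eps$. The same is true of the Jacobian
$DF$, apart from two diagonal blocks. One is
$\delta n\mapsto2\tau\,\fh\wedge\delta n$, which is antisymmetric. The other
matters only in Theorem~\ref{thm2}. It is $\delta u\mapsto\tau JS\,\delta u$,
where $S>0$ is the constant Hessian of $h_0$. This block is antisymmetric for the
scalar product defined by $S$, which in that case we use for the $u$-component.
Consequently
\[
  |Y\cdot DF\,Y|\le C|Y|^2\qquad\text{for all }Y\in\R^{2d+4}.
\]

Let $Y(\theta)$ be a derivative of $y(\theta)$, of order $r\ge1$, with respect to
the initial values of $u$ and $\lambda$. Then $Y'=DF(y)\,Y+G$, where $G$ is a
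finite sum of derivatives of $F$ of order at least two applied to derivatives of
$y$ of orders $1,\dots,r-1$. For $r=1$ we have $G=0$. By induction on $r$ we may
assume that $G$ is bounded. Then $\bigl|(|Y|^2)'\bigr|\le C(|Y|^2+1)$ and
$|Y(0)|\le C$, so Gr\"onwall's lemma bounds $Y$ on $[-T,T]$.

By the chain rule, all $(u,\lambda)$-derivatives of
$a\circ\Psi^\mu_t=a\bigl(u(\theta)/\tau,n(\theta)\bigr)$ are bounded. If $a$ is
independent of $n$, those of positive order contain a factor $\tau^{-1}$. The
claim follows from $\partial_z=\tau\,\partial_u$ and
$\partial_\mu=\tau^2\partial_\lambda$.
\end{proof}

\section{Examples concerning the hypotheses}\label{sec:examples}

We show that \eqref{main} fails under the literal hypotheses of
\cite[Theorem~3.1]{GLT14}, even when the flow is complete. There $f\in S^m$ means
$|\partial_p^\alpha\partial_q^\beta f|\le C_{\alpha\beta}(1+|p|)^{m-|\alpha|}$,
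and an observable is only required to satisfy $\langle aK\rangle\in S^0$.
Throughout, $d=1$, $\fh_0=0$, $t\ne0$ is fixed and $\eps$ is small.

Choose $c\in\Cb(\R)$ with $c\ge\frac12$ and $c(q)=q$ on $[1,3]$, and let
$g=c(q)\,p\in S^1$. For $w\in\Cb(\R)$ and $\psi$ supported near $x=2$, with
$s=\eps t$,
\[
  \bigl(\e^{\ii t\hat g}\psi\bigr)(x)=\e^{s/2}\,\psi(\e^sx),\qquad
  \bigl(\Op(w\,\e^{\ii tg})\psi\bigr)(x)
  =\tfrac2{2-s}\,w\bigl(\tfrac{2x}{2-s}\bigr)\,\psi\bigl(\tfrac{2+s}{2-s}\,x\bigr).
\]
Since $\e^s\neq\frac{2+s}{2-s}$, these functions have disjoint supports when
$\psi$ is sufficiently concentrated. Hence, for every multiplication operator
$v$ with $|v|=1$,
\begin{equation}\label{gap}
  \bigl\|v\,\e^{\ii t\hat g}-\Op(w\,\e^{\ii tg})\bigr\|\ge1 .
\end{equation}

\emph{The condition $h_0\in S^2$ is not sufficient.} Take $h_0=\frac12g^2$,
$\fh=0$ and $a=\e^{\ii\varphi(q)}\in S^0$ with $\varphi'=1/c$. Then
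$\{g,\varphi\}=1$, so $a\circ\Phi^\eps_t=\e^{\ii\varphi}\e^{\ii tg}$. On the
quantum side $\hat h_0=\frac12\hat g^2-\frac18\eps^2(c')^2$, and $\hat g$ is the
momentum conjugate to the coordinate $\varphi$. Therefore
$U_t^*\hat a\,U_t=\e^{\ii\eps t/2}\e^{\ii\varphi}\e^{\ii t\hat g}+\Or(\eps)$, and
\eqref{gap} gives $\|E_t(a)\|\ge1-\Or(\eps)$.

\emph{The condition $\fh\in S^1$ is not sufficient.} Take $h_0=0$,
$\fh=\frac12g\,e_3$ and $a=\nu_1+\ii\nu_2$. The classical flow conserves $g$, and
\[
  E_t(a)=\bigl(\e^{\ii t\hat g}-\Op(\e^{\ii tg})\bigr)\otimes(\sigma_1+\ii\sigma_2),
\]
which has norm at least $1$ by \eqref{gap}.

\emph{The condition $\langle aK\rangle\in S^0$ is not sufficient.} Take $h_0=0$,
$\fh=\sin q\;e_3$ and $a=p^2(\nu_3^2-1)$, so that $\langle aK\rangle=0$. Then
$a\circ\Phi^\eps_t=(p-\eps t\,\nu_3\cos q)^2(\nu_3^2-1)$. The
$\sigma_3$-component of its quantization is $-\frac85\,\eps t\,\Op(p\cos q)$,
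which is unbounded.

\end{document}
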